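\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,eucal,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{constr}[equation]{Construction}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ef}{\mathcal{E}}
\newcommand{\Gf}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Div}{{\rm Div}}

\begin{document}

\title[Unisecant curves on general non-special scrolls]
{Unisecant curves on general non-special scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Calabri, Ciliberto,
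Flamini and Miranda: on a general smooth, non-special scroll, the schemes of
unisecant curves are smooth of the expected dimension, and are irreducible
when this dimension is positive. The proof rests on one family of extensions
of line bundles and on one decomposable member of it.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The unisecant curves of a scroll correspond to the invertible subsheaves of a
rank-two vector bundle on a curve, and their study goes back to C.~Segre.
Here we consider smooth, non-special, linearly normal scrolls
$S\subset\Pp^R$ of degree $d$ and genus $g\geq 0$, where $R=d-2g+1$. For
$d\geq 2g+3+\min\{1,g-1\}$ they single out a component $\HH_{d,g}$ of the
Hilbert scheme (cf.\ \cite{APS}, \cite{CCFMLincei}). Calabri, Ciliberto,
Flamini and Miranda proved in \cite[Theorem 6.9]{CCFM} that the general
member $S$ of $\HH_{d,g}$ is a {\em general ruled surface}, as defined by
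Ghione \cite{Ghio}. This means that, for every $m$, the scheme $\Div_S^{1,m}$
of unisecant curves of degree $m$
\begin{enumerate}[(i)]
\item has dimension $d_m:=\max\{-1,\,2m-d-g+1\}$;
\item is smooth if $d_m\geq 0$;
\item is irreducible if $d_m>0$.
\end{enumerate}
Ghione had obtained the existence of such surfaces for large $d$
(cf.\ \cite[Th\'eor\`eme 7.1]{Ghio}, as quoted in \cite{CCFM}). Our purpose
is to give a simpler proof of the theorem of \cite{CCFM}, in the same range
of $d$ and $g$ (cf.\ Theorem \ref{thm:main}).

The proof in \cite{CCFM} is by induction on $g$. It degenerates $S$ to the
union of a scroll of genus $g-1$ and a quadric, determines the components of
the limit of $\Div_S^{1,m}$, and shows, with the help of a flag Hilbert
scheme, that this limit is connected and reduced. The shortest alternative we
know of is to combine results on vector bundles. The bundle defining $S$ is
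general in moduli (cf.\ \cite{APS}), hence very stable by a theorem of Laumon
\cite{Lau}, and this gives smoothness. Non-emptiness and connectedness then
come from the Fulton--Lazarsfeld theorem on degeneracy loci \cite{FL} and the
ampleness of dual Picard bundles on the Jacobian (for these loci, cf.\
\cite{GhioBN}, \cite{Laz}, \cite{Oxb}, \cite{HHN}). The argument below needs
no induction on $g$, no singular surfaces, no moduli spaces of bundles and no
positivity theorem. Its main tools are generic smoothness and Stein
factorization.

In \S\ \ref{S:NotPre} we collect notation and two standard lemmas. In
\S\ \ref{S:Ext} we consider the ruled surfaces given by all extensions of a
fixed line bundle of degree $d$ by $\Oc_C$. Their unisecant curves of degree
$m<d$, taken all together, form a vector bundle over the symmetric product
$C^{(m)}$. This is the secant bundle of \cite{Sch}, and its relation with
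extensions is due to Lange and Narasimhan \cite[Proposition 1.1]{LN}
(cf.\ also \cite{Be}, \cite[\S\,4.1]{CF}); we prove what we need. Generic
smoothness then gives (ii) for a general extension, and in \S\ \ref{S:Hilb}
we transfer this to $\HH_{d,g}$.

In \S\ \ref{S:Unisec} we deal with existence and connectedness. Since the
total space is smooth and irreducible, it suffices to find one surface whose
scheme of unisecant curves is connected and contains a curve with non-special
normal bundle. It does not matter if that scheme is reducible or has excess
dimension. We take $\Pp(\Oc_C\oplus M)$, with $\deg(M)=2m-d$. The condition
$d_m\geq0$ allows us to choose $M$ non-special, and the condition $d_m>0$
forces $M$ to be effective; nothing else is required. Secant varieties were
already used for the existence part by Lange \cite{La}. The use of this
decomposable surface for connectedness is the step of which we know no
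earlier occurrence.

\section{Notation and preliminaries}\label{S:NotPre}

We work over $\C$, and the empty scheme has dimension $-1$. Let $C$ be a
smooth, irreducible, projective curve of genus $g\geq0$, let $\Ff$ be a
rank-two vector bundle of degree $d$ on $C$, and let
$\rho\colon F=\Pp(\Ff)\to C$ be the associated ruled surface, with the
conventions of \cite[V.2]{Ha}. We denote by $H$ the class of $\Oc_F(1)$ and
by $f$ a fibre of $\rho$. Then $H^2=d$ and
\begin{equation}\label{eq:K}
K_F+2H\equiv(d+2g-2)f.
\end{equation}

\begin{definition}\label{def:unisec}
A {\em unisecant curve} of $F$ is an effective divisor $\Gamma$ with
$\Gamma f=1$. Its {\em degree} is $\Gamma H$. For any integer $m$, we let
$\Div_F^{1,m}$ be the Hilbert scheme of unisecant curves of degree $m$.
\end{definition}

A unisecant curve $\Gamma$ is the sum of a section of $\rho$ and of some
fibres, so it has arithmetic genus $g$. If it has degree $m$, then
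$\Oc_F(\Gamma)\cong\Oc_F(1)\otimes\rho^*N^\vee$ for a line bundle $N$ of
degree $d-m$. Hence $\Gamma^2=2m-d$, and an equation of $\Gamma$ is the same
as a non-zero map
\begin{equation}\label{eq:N}
N\longrightarrow\Ff .
\end{equation}
If this map vanishes nowhere, $\Gamma$ is a section, with normal bundle
$N^\vee\otimes(\Ff/N)$.

The same description holds in families. Let $\Ef$ be a rank-two bundle on
$C\times T$. A flat family of unisecant curves of degree $m$ in $\Pp(\Ef)$ is
a relative Cartier divisor, so it amounts to a line bundle $N$ on
$C\times T$, of relative degree $d-m$, with a map $N\to\Ef$ which is non-zero
on each $C\times\{t\}$, up to isomorphism. Passing to the cokernel identifies
the relative Hilbert scheme of these curves with the Quot scheme of quotients
of $\Ef$ of rank one and degree $m$. In particular, it is projective over $T$
(cf.\ \cite{Groth}).

Tensoring $\Ff$ with a line bundle of degree $t$ changes neither $F$ nor its
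schemes of unisecant curves. It only changes the labels:
\begin{equation}\label{eq:twist}
(d,m)\longmapsto(d+2t,\,m+t).
\end{equation}

The tangent space to $\Div_F^{1,m}$ at $[\Gamma]$ is $H^0(\N_{\Gamma/F})$,
where $\N_{\Gamma/F}=\Oc_\Gamma(\Gamma)$, and $[\Gamma]$ is a smooth point if
$h^1(\N_{\Gamma/F})=0$ (cf.\ \cite[I.2]{Ko}). By Riemann--Roch,
\begin{equation}\label{eq:RR}
h^0(\N_{\Gamma/F})-h^1(\N_{\Gamma/F})=2m-d-g+1.
\end{equation}

\begin{definition}\label{def:vs}
Borrowing the terminology of \cite{Lau}, we say that $F$ is {\em very stable}
if $h^1(\N_{\Gamma/F})=0$ for every unisecant curve $\Gamma$ of $F$.
\end{definition}

\begin{lemma}\label{lem:bound}
Let $d>2g-2$. If $h^1(\N_{\Gamma/F})=0$ for all unisecant curves $\Gamma$ of
degree less than $d$, then $F$ is very stable.
\end{lemma}

\begin{proof}
The normal bundle of a section of degree $m\geq d$ has degree $2m-d>2g-2$.
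Therefore the vanishing holds for all sections. It is preserved when a fibre
is added to a unisecant curve $\Gamma$, by the exact sequence
\[
0\to\Oc_\Gamma(\Gamma)\to\Oc_{\Gamma+f}(\Gamma+f)\to\Oc_{\Pp^1}(1)\to0.
\qedhere
\]
\end{proof}

We shall also use the following well-known consequence of Stein
factorization.

\begin{lemma}\label{lem:stein}
Let $\pi\colon X\to V$ be a projective morphism of smooth, irreducible
varieties, whose differential is surjective at a point $x$. Then $\pi$ is
surjective. If, in addition, the fibre through $x$ is connected, then all
fibres are connected.
\end{lemma}

\begin{proof}
The map $\pi$ is dominant and closed, hence surjective. Let
$X\stackrel{\sigma}{\to}Z\stackrel{\tau}{\to}V$ be its Stein factorization:
$Z$ is a normal variety, $\sigma$ is surjective with connected fibres, and
$\tau$ is finite. If the fibre of $\pi$ through $x$ is connected, then
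$z=\sigma(x)$ is the only point of $Z$ over $\pi(x)$.

Now $\pi$ has a local analytic section through $x$, so $\tau$ has one through
$z$. The image of the latter has dimension $\dim(Z)$, and the analytic germ
$(Z,z)$ is irreducible because $Z$ is normal. Thus this image is the whole
germ, i.e.\ $\tau$ is a local isomorphism at $z$. It follows that $\tau$ has
degree one. As $V$ is normal, $\tau$ is an isomorphism.
\end{proof}

\section{Results on extensions of line bundles}\label{S:Ext}

In this section we introduce the family of ruled surfaces on which the whole
proof takes place.

\begin{constr}\label{const:V}
Fix a line bundle $L$ of degree $d>0$ on $C$, and regard
\[
V:={\rm Ext}^1(L,\Oc_C)=H^1(C,L^\vee)
\]
as an affine space, of dimension $d+g-1$. On $C\times V$ there is a
tautological extension $0\to\Oc\to\Ef\to L\to0$, where $L$ also denotes its
pull-backs. Over $e\in V$ it restricts to the extension
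\[
0\to\Oc_C\to\Ff_e\to L\to0
\]
with class $e$. Set $F_e:=\Pp(\Ff_e)$, and let
\[
\pi_m\colon X_m\longrightarrow V
\]
be the relative Hilbert scheme of unisecant curves of degree $m$. This is a
projective morphism, whose scheme-theoretic fibre over $e$ is
$\Div_{F_e}^{1,m}$.
\end{constr}

\begin{remark}\label{rem:gg}
Every globally generated rank-two bundle with determinant $L$ is isomorphic
to some $\Ff_e$. Indeed, the global sections vanishing at a given point of
$C$ have codimension two, so a general one vanishes nowhere.
\end{remark}

\begin{proposition}[{cf.\ \cite[Proposition 1.1]{LN}}]\label{prop:X}
If $m<0$, then $X_m$ is empty. If $0\leq m<d$, then:
\begin{enumerate}[{\rm(i)}]
\item $X_m$ is a vector bundle of rank $m$ over $C^{(m)}$, hence it is smooth
and irreducible, of dimension $2m$;
\item the differential of $\pi_m$ is surjective at $(e,[\Gamma])$ if and only
if $h^1(\N_{\Gamma/F_e})=0$.
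\end{enumerate}
\end{proposition}

\begin{proof}
Let $m<d$, let $T$ be an affine scheme of finite type and let
$e\colon T\to V$ be a morphism. A $T$-point of $X_m$ over $e$ is a map
$N\to\Ef_T$ as in \S\ \ref{S:NotPre}. Since $N$ has relative degree $d-m>0$,
on no fibre $C\times\{t\}$ can this map factor through $\Oc_C$. Hence the
composition $N\to L$ is non-zero on every fibre, and it identifies $N$ with
$L(-D)$, for a unique relative effective divisor $D\subset C\times T$ of
degree $m$. In particular $X_m=\emptyset$ if $m<0$. If $m\geq0$, we see that
a $T$-point of $X_m$ over $e$ is the same as a $T$-point $D$ of $C^{(m)}$,
together with a lifting to $\Ef_T$ of the inclusion $L(-D)\subset L$.

As $L^\vee(D)$ has negative relative degree, $H^0(C\times T,L^\vee(D))=0$.
So there is at most one lifting, and there is one exactly when the class of
the extension goes to zero under
\begin{equation}\label{eq:lift}
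H^1(C\times T,L^\vee)\longrightarrow H^1(C\times T,L^\vee(D)).
\end{equation}
For $D\in C^{(m)}$, the spaces $H^1(C,L^\vee(D))$ are quotients of $V$ of
constant dimension $d-m+g-1$. By cohomology and base change, they are the
fibres of a quotient bundle $\Gf$ of $V\otimes\Oc_{C^{(m)}}$, and
\eqref{eq:lift} is obtained by pulling back $V\otimes\Oc_{C^{(m)}}\to\Gf$ to
$T$ and taking global sections. Therefore $X_m$ is isomorphic to the total
space of the kernel of this surjection, which has rank $m$. This proves (i).

The kernel of the differential of $\pi_m$ at $(e,[\Gamma])$ is the tangent
space to the fibre, i.e.\ $H^0(\N_{\Gamma/F_e})$. By (i) and \eqref{eq:RR},
its cokernel has dimension
\[
(d+g-1)-2m+h^0(\N_{\Gamma/F_e})=h^1(\N_{\Gamma/F_e}),
\]
which proves (ii).
\end{proof}

\begin{corollary}\label{cor:vs}
In Construction \ref{const:V}, assume $d>2g-2$. Then $F_e$ is very stable for
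all $e$ in a dense open subset of $V$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:X}-(i) and generic smoothness, the finitely many
morphisms $\pi_0,\ldots,\pi_{d-1}$ are smooth, possibly with empty fibres,
over a dense open subset of $V$. Apply Proposition \ref{prop:X}-(ii) and
Lemma \ref{lem:bound}.
\end{proof}

\section{The Hilbert scheme of non-special scrolls}\label{S:Hilb}

A {\em smooth, non-special, linearly normal scroll} of degree $d$ and genus
$g$ is a surface $S=\Pp(\Ff)$ as in \S\ \ref{S:NotPre}, with $h^1(\Ff)=0$,
embedded by the complete linear system $|H|$ in $\Pp^R$, where $R=d-2g+1$. If
\begin{equation}\label{eq:range}
g\geq0\quad\mbox{and}\quad d\geq2g+3+\min\{1,g-1\},
\end{equation}
exactly one irreducible component $\HH_{d,g}$ of the Hilbert scheme of
$\Pp^R$ has such a scroll as its general member (cf.\ \cite{APS} and
\cite[Theorem 1.2]{CCFMLincei}). This fact only serves to define $\HH_{d,g}$:
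what follows applies to any component with such a general member.

\begin{proposition}\label{prop:hilb}
Let $d$ and $g$ be as in \eqref{eq:range}. Then the general member of
$\HH_{d,g}$ is very stable.
\end{proposition}

\begin{proof}
Let $U\subset\HH_{d,g}$ be a dense open subset which parametrizes smooth,
non-special, linearly normal scrolls and meets no other component of the
Hilbert scheme. Let $U'\subseteq U$ be the set of very stable ones. We show
that $U'$ is non-empty and open. Note that $d\geq2g+2$.

Take $[S_0]\in U$. By Remark \ref{rem:gg}, the bundle defining $S_0$ is
$\Ff_{e_0}$, for suitable $C$, $L$ and $e_0\in V$. For $e$ in a neighbourhood
of $e_0$ one has $h^1(\Ff_e)=0$, so the spaces $H^0(\Ff_e)$ form a vector
bundle of rank $R+1$. Choose a local frame extending the basis which embeds
$S_0$. Over a smaller neighbourhood $V_0$, this frame embeds the surfaces
$F_e$ in $\Pp^R$, and gives a morphism from $V_0$ to the Hilbert scheme
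sending $e_0$ to $[S_0]$. The preimage of $U$ is a non-empty open subset of
$V$, so $U'\neq\emptyset$ by Corollary \ref{cor:vs}.

If $(d,g)=(2,0)$, all members of $U$ are smooth quadrics, so $U'=U$.
Otherwise $d+2g-2>0$, and \eqref{eq:K} shows that $\Gamma f$ is locally
constant in flat families of pairs $(S,\Gamma)$, with $[S]\in U$ and $\Gamma$
an effective divisor on $S$. The family of surfaces being smooth, the pairs
in which $\Gamma$ has a given Hilbert polynomial form a projective $U$-scheme
(cf.\ \cite[I.1.13]{Ko}). Hence so do the pairs in which $\Gamma$ is a
unisecant curve of degree $m$. By semicontinuity, those with
$h^1(\N_{\Gamma/S})>0$ have closed image in $U$. By Lemma \ref{lem:bound},
$U\setminus U'$ is the union of these images for $0<m<d$, so it is closed.
\end{proof}

\section{Existence and irreducibility of the scheme of unisecant curves}
\label{S:Unisec}

In this section we complete the proof of the main result, Theorem
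\ref{thm:main}. We start with a surface on which the relevant unisecant
curves can simply be listed.

\begin{lemma}\label{lem:cone}
Let $M$ be a line bundle of degree $\delta$ on $C$, and let
$Y=\Pp(\Oc_C\oplus M)$. Then $\Div_Y^{1,\delta}$ contains a section with
normal bundle $M$. If $h^0(M)>0$, then $\Div_Y^{1,\delta}$ is connected.
\end{lemma}

\begin{proof}
By \eqref{eq:N}, a curve $\Gamma$ in $\Div_Y^{1,\delta}$ is given by a
non-zero map
\[
(u,v)\colon N\longrightarrow\Oc_C\oplus M,\qquad\deg(N)=0.
\]
Taking $N=\Oc_C$ and $(u,v)=(1,0)$, we get a section with normal bundle $M$.

Assume $h^0(M)>0$, so that $\delta\geq0$, and let $B$ be the section defined
by the inclusion $M\subset\Oc_C\oplus M$. If $u\neq0$, then $N\cong\Oc_C$,
i.e.\ $\Gamma\in|H|$. If $u=0$, then $\Gamma=B+\rho^*A$, where $A$ is the
divisor of zeros of $v$. Thus, as a set,
\[
\Div_Y^{1,\delta}=|H|\;\cup\;\{B+\rho^*A\;:\;A\in C^{(\delta)}\}.
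\]
Both pieces are connected, and both contain $B+\rho^*A$ for $A\in|M|$.
\end{proof}

When $M$ is very ample, $Y$ is the blow-up of a cone at its vertex, and the
two pieces consist of the hyperplane sections and of the sums of $\delta$
rulings of the cone. This one example controls all ruled surfaces.

\begin{proposition}\label{prop:conn}
Let $\Ff$ be any rank-two vector bundle of degree $d$ on $C$, and let
$F=\Pp(\Ff)$. Then $\Div_F^{1,m}$ is non-empty if $2m-d\geq g-1$, and it is
connected if $2m-d\geq g$.
\end{proposition}

\begin{proof}
Let $\delta:=2m-d\geq g-1$ and let $M$ be a general line bundle of degree
$\delta$, so that $h^1(M)=0$. Since ${\rm Pic}^0(C)$ is divisible, there is a
line bundle $P$ of degree $d-m$ with $P^{\otimes2}\otimes M\cong\det(\Ff)$.
Then
\[
\Ff':=P\otimes(\Oc_C\oplus M)
\]
has the same determinant as $\Ff$. By \eqref{eq:twist}, we have
$\Div_{\Pp(\Ff')}^{1,m}=\Div_Y^{1,\delta}$, with $Y$ as in Lemma
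\ref{lem:cone}.

After tensoring $\Ff$ and $\Ff'$ with the same line bundle of large degree,
and relabelling as in \eqref{eq:twist}, we may assume that both are globally
generated and that $0\leq m<d$. Apply Construction \ref{const:V} to their
common determinant. By Remark \ref{rem:gg}, both $\Div_F^{1,m}$ and
$\Div_Y^{1,\delta}$ are fibres of $\pi_m\colon X_m\to V$, and $X_m$ is smooth
and irreducible by Proposition \ref{prop:X}-(i).

By Lemma \ref{lem:cone}, the fibre $\Div_Y^{1,\delta}$ contains a section
with non-special normal bundle. At this point the differential of $\pi_m$ is
surjective, by Proposition \ref{prop:X}-(ii). If $\delta\geq g$, then
$h^0(M)=\delta-g+1>0$, so this fibre is also connected. Both assertions now
follow from Lemma \ref{lem:stein}.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.9]{CCFM}}]\label{thm:main}
Let $g\geq0$ and $d\geq2g+3+\min\{1,g-1\}$. For all $[S]$ in a dense open
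subset of $\HH_{d,g}$, the scroll $S$ is a general ruled surface. Namely, for
every $m$:
\begin{enumerate}[{\rm(i)}]
\item $\Div_S^{1,m}$ has dimension $d_m=\max\{-1,\,2m-d-g+1\}$;
\item $\Div_S^{1,m}$ is smooth if $d_m\geq0$;
\item $\Div_S^{1,m}$ is irreducible if $d_m>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:hilb}, we may assume that $S$ is very stable. Then,
by \eqref{eq:RR}, the scheme $\Div_S^{1,m}$ is smooth of dimension $2m-d-g+1$
at each of its points. In particular it is empty when this number is
negative. By Proposition \ref{prop:conn}, it is non-empty when $d_m\geq0$,
and it is connected, hence irreducible, when $d_m>0$.
\end{proof}

\begin{remark}
The last proof shows that every very stable ruled surface is a general ruled
surface. Hence, by Corollary \ref{cor:vs} and \eqref{eq:twist}, properties
(i)--(iii) hold for some $\Pp(\Ff)$ over {\em any} curve $C$, with any
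prescribed determinant. Note also that the first half of Proposition
\ref{prop:conn} contains Nagata's theorem \cite{Na}, according to which every
ruled surface over $C$ has a section of self-intersection at most $g$.
\end{remark}

\begin{remark}
The degeneration in \cite{CCFM} also describes the limit of $\Div_S^{1,m}$ on
a reducible scroll, and such limits are used in \cite[\S\,7]{CCFM} for
monodromy and genus computations. The present argument does not provide that
description.
\end{remark}

\end{document}
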